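\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the largest eigenvalue of a sum of overlapping rank-one projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_e$ be the projector onto a unit tensor $\psi_e$ that occupies some factors of a tensor product. Let $\sigma_e$ bound the singular values of the unfoldings of $\psi_e$ along its overlaps with the other terms. We prove that, for all weights $w_e\ge0$,
\[
\lambda_1\Big(\sum_e w_eP_e\Big)\le \sum_e w_e\sigma_e^2+\max_{M}\sum_{e\in M}w_e(1-\sigma_e^2),
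\]
where $M$ runs over the sets of pairwise disjoint terms. For maximally entangled pairs of qudits this settles the optimal constant in the monogamy bound of Jorquera, Kolla, Kordonowy, Sandhu and Wayman: their factor $5/4$ can be replaced by $1$, in every dimension and for every choice of the pairs. For terms that share a single factor we prove a second bound by means of real stable polynomials. It implies that, for a sum of $n$ projectors each of which leaves one factor free, the $k$ largest eigenvalues add up to at most $(\sqrt n+\sqrt k)^2$. This value is attained asymptotically. Hence the strong spin alignment conjecture, known to fail by about $0.1\%$, fails by a factor arbitrarily close to $2$.
\end{abstract}

\section{Introduction}
All Hilbert spaces below are complex and finite-dimensional. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of an operator, $^*$ for the adjoint, $\preceq$ for the positive semidefinite order, and $\lambda_r(\cdot)$ for the $r$th largest eigenvalue. An operator given on some factors of a tensor product acts as the identity on the others.

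For $S\subseteq\{1,\dots,n\}$ put $\mathcal H_S=\bigotimes_{i\in S}\mathcal H_i$. If $\psi\in\mathcal H_S$ and $T\subseteq S$, the \emph{unfolding} $\psi_{(T)}$ is the matrix of coefficients of $\psi$ with rows indexed by a basis of $\mathcal H_T$ and columns by a basis of $\mathcal H_{S\setminus T}$. Its largest singular value $\|\psi_{(T)}\|$ is the largest Schmidt coefficient of $\psi$ across this cut.

Let $E$ be a finite set. Each $e\in E$ has a nonempty \emph{support} $S_e\subseteq\{1,\dots,n\}$, a unit vector $\psi_e\in\mathcal H_{S_e}$, and a weight $w_e\ge0$. We study
\begin{equation}\label{eq:H}
H=\sum_{e\in E}w_eP_e,\qquad P_e=\psi_e\psi_e^*.
\end{equation}
We write $e\sim f$ if $e\ne f$ and $S_e\cap S_f\neq\emptyset$. A \emph{matching} is a subset of $E$ whose members have pairwise disjoint supports.

Entangled vectors with overlapping supports cannot all have high fidelity with one state. Upper bounds on $\lambda_1(H)$ quantify this monogamy of entanglement, and they underlie many approximation algorithms for local Hamiltonians. The most studied case is the \emph{Maximal Entanglement problem} \cite{JKKSW}. There $\mathcal H_i=\mathbb C^d$ with $d\ge2$, the supports are the edges of a simple graph, and each $\psi_e$ is an arbitrary maximally entangled vector. For $d=2$ it contains Quantum Max-Cut and the EPR problem. Let $W$ be the total weight and $\nu$ the largest weight of a matching. The problem is to find the least constant $c$ such that
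\begin{equation}\label{eq:c}
\lambda_1(H)\le\frac Wd+c\,\frac{d-1}{d}\,\nu
\end{equation}
for all instances. A single edge shows that $c\ge1$.

For Quantum Max-Cut, Lee and Parekh \cite{LP} obtained the factor $5/4$ from monogamy inequalities for stars \cite{AGM} and triangles \cite{PT}. Jorquera et al.\ \cite{JKKSW} extended both inequalities to all instances and all $d$, deduced $c\le5/4$, and asked whether their certificates can be improved. Apte, Parekh and Sud \cite{APS} conjectured eigenvalue bounds for token graphs that give the factor $1$ for Quantum Max-Cut and EPR, and Bakshi, Basu, Kothari and Li \cite{BBKL} recently proved them. These two qubit Hamiltonians split into token graph Laplacians, whereas a general instance has no such decomposition. To our knowledge, $5/4$ has remained the best general bound.

Our first theorem gives $c=1$. It allows supports of any size and vectors that are not maximally entangled.

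\begin{theorem}\label{th:matching}
Let $H$ be as in \eqref{eq:H}, and let the numbers $\sigma_e\in[0,1]$ satisfy
\begin{equation}\label{eq:sigma}
\|(\psi_e)_{(S_e\cap S_f)}\|\le\sigma_e\qquad\text{whenever }f\sim e.
\end{equation}
Then
\begin{equation}\label{eq:main}
\lambda_1(H)\le\sum_{e\in E}w_e\sigma_e^2+\max_{M\text{ matching}}\ \sum_{e\in M}w_e(1-\sigma_e^2).
\end{equation}
\end{theorem}

The proof follows the induction of \cite{BBKL}, which deletes one edge together with all edges that meet it. We carry it out on the projectors themselves, so that no conserved quantity is needed. Example \ref{ex:star} shows that equality can hold whatever the Schmidt coefficients are.

\begin{corollary}\label{cor:ME}
Every instance of the Maximal Entanglement problem satisfies
\[
\lambda_1(H)\le\frac Wd+\frac{d-1}{d}\,\nu .
\]
Thus the least constant in \eqref{eq:c} is $c=1$ for every $d\ge2$.
\end{corollary}

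Theorem \ref{th:matching} can also be read as a statement about an arbitrary state.

\begin{corollary}\label{cor:polytope}
Assume \eqref{eq:sigma} with all $\sigma_e<1$. For every density matrix $\rho$, the vector with entries
\[
x_e=\frac{\max\{\tr(\rho P_e)-\sigma_e^2,\,0\}}{1-\sigma_e^2},\qquad e\in E,
\]
is a convex combination of indicator vectors of matchings.
\end{corollary}

For maximally entangled pairs, $x$ therefore obeys all of Edmonds' odd-set inequalities \cite{Edmonds}, of which \cite{JKKSW} gives those for three vertices. No smaller convex set would do. Indeed, for a matching $M$ let $\rho_M$ be the product of the states $\psi_e\psi_e^*$, $e\in M$, and of maximally mixed states on the unmatched vertices. Then $x$ is the indicator vector of $M$. The same state yields an approximation algorithm.

\begin{corollary}\label{cor:alg}
Consider a weighted instance of the Maximal Entanglement problem with maximum degree $D$, and let $M$ be a matching of maximum weight. Then
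\[
\tr(\rho_MH)\ge\frac{D+d^2}{d\,(D+d)}\,\lambda_1(H).
\]
For $D\le8$ the ratio is at least $1/2$, for every $d$.
\end{corollary}

In \cite{JKKSW} the ratio $1/2$ was reached for unweighted regular graphs of degree at most $5$.

The right-hand side of \eqref{eq:main} sees the singular values of the $\psi_e$ but not their singular vectors. It is therefore wasteful when the terms at a vertex favour different directions. The next theorem takes these directions into account.

\begin{theorem}\label{th:star}
Let $\chi_i\in\mathcal H_0\otimes\mathcal H_i$, $i=1,\dots,n$, be arbitrary vectors, and let $A_i=\tr_{\mathcal H_i}(\chi_i\chi_i^*)$. Let $Z\succ0$ act on $\mathcal H_0$, and assume that $\tau_i:=\tr(Z^{-1}A_i)<1$ for all $i$. Then, on $\mathcal H_0\otimes\dots\otimes\mathcal H_n$,
\begin{equation}\label{eq:star}
\sum_{i=1}^n\chi_i\chi_i^*\prec Z+\sum_{i=1}^n\frac{A_i}{1-\tau_i}.
\end{equation}
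In particular, if $\|\chi_i\|^2\le\varepsilon$ for all $i$, then
\begin{equation}\label{eq:starnorm}
\Big\|\sum_{i=1}^n\chi_i\chi_i^*\Big\|\le\Big(\Big\|\sum_{i=1}^nA_i\Big\|^{1/2}+\varepsilon^{1/2}\Big)^2 .
\end{equation}
\end{theorem}

The bound \eqref{eq:starnorm} has the same form as that of Marcus, Spielman and Srivastava \cite{MSS} in their solution of the Kadison--Singer problem, and our proof uses their barrier lemmas. Their theorem concerns one outcome of a random matrix. Here the bound holds for the full norm of an operator on an exponentially large space.

Theorem \ref{th:star} has a consequence for the spin alignment problem of Leditzky et al.\ \cite{LLSSS}. Take $n$ terms, the $i$th of which is supported on all factors but the $i$th:
\begin{equation}\label{eq:K}
K=\sum_{i=1}^nw_i\,\psi_i\psi_i^*,\qquad\psi_i\in\bigotimes_{j\ne i}\mathcal H_j,\quad\|\psi_i\|=1 .
\end{equation}
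Suppose that $\mathcal H_j=\mathbb C^d$ and $w_i=1$. If every $\psi_i$ is a tensor power of one fixed vector, then the nonzero eigenvalues of $K$ are $n$, once, and $1$, with multiplicity $n(d-1)$. The strong spin alignment conjecture of Alhejji and Knill \cite{AK} predicted that this choice maximizes every sum $\lambda_1(K)+\dots+\lambda_k(K)$, so that this sum is at most $n+k-1$. Song and Chen \cite{SC} disproved it with three qubits and $k=3$, obtaining about $5.006$ instead of $5$. We determine the asymptotically sharp bound.

\begin{theorem}\label{th:kyfan}
Let $K$ be as in \eqref{eq:K}. Then, for every $k$ not exceeding the order of $K$,
\[
\lambda_1(K)+\dots+\lambda_k(K)\le\Big(\sqrt{\textstyle\sum_iw_i}+\sqrt{k\max_iw_i}\Big)^2 .
\]
For unit weights the bound is $(\sqrt n+\sqrt k)^2$.
\end{theorem}

\begin{theorem}\label{th:sharp}
Let $\theta>0$ be rational and let $\eta>0$. There are $n$, $d$, and an operator \eqref{eq:K} on $(\mathbb C^d)^{\otimes n}$ with unit weights such that $k=\theta n$ is an integer and
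\[
\lambda_1(K)+\dots+\lambda_k(K)\ge(1-\eta)(\sqrt n+\sqrt k)^2 .
\]
\end{theorem}

For $\theta=1$ the sum is close to $4n$, while the aligned choice gives $2n-1$. By Theorem \ref{th:kyfan}, the ratio $2$ is asymptotically the largest possible in this family.

Section \ref{sec:matching} contains the proofs of Theorem \ref{th:matching} and its corollaries, and Section \ref{sec:star} those of Theorems \ref{th:star} and \ref{th:kyfan}. Sharpness is treated in Section \ref{sec:sharp}.

\section{Proofs of Theorem \ref{th:matching} and Corollaries \ref{cor:ME}--\ref{cor:alg}}\label{sec:matching}
The unfoldings enter only through the following lemma.

\begin{lemma}\label{le:overlap}
If $e\sim f$ and \eqref{eq:sigma} holds, then $\|P_eP_f\|\le\sigma_e\sigma_f$.
\end{lemma}

\begin{proof}
Put $T=S_e\cap S_f$, $A=S_e\setminus T$ and $C=S_f\setminus T$. Factors outside $S_e\cup S_f$ do not affect the norm, so we work on $\mathcal H_A\otimes\mathcal H_T\otimes\mathcal H_C$. There $P_e=J_eJ_e^*$ and $P_f=J_fJ_f^*$, where the isometries $J_e$ and $J_f$ are given by
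\[
J_ev=\psi_e\otimes v\quad(v\in\mathcal H_C),\qquad J_fu=u\otimes\psi_f\quad(u\in\mathcal H_A).
\]
Hence $\|P_eP_f\|=\|J_e^*J_f\|$. The $(c,a)$ entry of $J_e^*J_f$ is $\sum_t\psi_f(t,c)\overline{\psi_e(a,t)}$. So $J_e^*J_f$ is the transpose of $(\psi_f)_{(T)}$ times the complex conjugate of $(\psi_e)_{(T)}$, and its norm is at most $\sigma_e\sigma_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:matching}]
For $F\subseteq E$ let $\beta(F)$ be the right-hand side of \eqref{eq:main} for the subfamily $F$, with the same numbers $\sigma_e$. We use induction on $|E|$. There is nothing to prove if $H=0$, so assume that $\Lambda:=\lambda_1(H)>0$.

Let $y$ be a unit eigenvector for $\Lambda$, and put $y_e=P_ey$. Then
\begin{equation}\label{eq:eig}
\sum_ew_e\|y_e\|^2=\Lambda,\qquad\sum_{e,f}w_ew_f\langle y_e,y_f\rangle=\|Hy\|^2=\Lambda^2 .
\end{equation}
We estimate the terms with $e\ne f$ in the second sum.

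If $e\sim f$, then $\langle y_e,y_f\rangle=\langle y_e,P_eP_fy_f\rangle$. By Lemma \ref{le:overlap},
\[
|\langle y_e,y_f\rangle|\le\sigma_e\sigma_f\|y_e\|\,\|y_f\|\le\tfrac12\big(\sigma_f^2\|y_e\|^2+\sigma_e^2\|y_f\|^2\big).
\]
Summing over ordered pairs, we obtain
\begin{equation}\label{eq:adjacent}
\sum_e\sum_{f\sim e}w_ew_f\langle y_e,y_f\rangle\le\sum_ew_e\|y_e\|^2\sum_{f\sim e}w_f\sigma_f^2 .
\end{equation}

Let $E_e$ be the set of all $f$ with $S_f\cap S_e=\emptyset$. For $f\in E_e$ the projectors $P_e$ and $P_f$ commute, so $\langle y_e,y_f\rangle=\langle y_e,P_fy_e\rangle$. Since $e\notin E_e$, the induction hypothesis applies to $E_e$ and gives
\begin{equation}\label{eq:disjoint}
\sum_{f\in E_e}w_f\langle y_e,y_f\rangle=\Big\langle y_e,\sum_{f\in E_e}w_fP_f\,y_e\Big\rangle\le\beta(E_e)\|y_e\|^2 .
\end{equation}

By \eqref{eq:eig}--\eqref{eq:disjoint},
\begin{equation}\label{eq:combine}
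\Lambda^2\le\sum_ew_e\|y_e\|^2\Big(w_e+\sum_{f\sim e}w_f\sigma_f^2+\beta(E_e)\Big).
\end{equation}
The expression in parentheses equals
\[
\sum_{f\in E}w_f\sigma_f^2+w_e(1-\sigma_e^2)+\max_{M\subseteq E_e}\sum_{f\in M}w_f(1-\sigma_f^2),
\]
where $M$ runs over the matchings in $E_e$. For each such $M$ the set $M\cup\{e\}$ is a matching in $E$, so the expression is at most $\beta(E)$. Now \eqref{eq:combine} and the first identity in \eqref{eq:eig} yield $\Lambda^2\le\Lambda\beta(E)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ME}]
Two distinct edges of a simple graph share at most one vertex. Both one-vertex unfoldings of a maximally entangled vector are $d^{-1/2}$ times a unitary matrix. Hence Theorem \ref{th:matching} applies with $\sigma_e^2=1/d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polytope}]
Let $u\in\mathbb R^E$ be arbitrary, and let $F$ be the set of all $e$ with $u_e>0$ and $x_e>0$. Apply Theorem \ref{th:matching} to the subfamily $F$ with weights $w_e=u_e/(1-\sigma_e^2)$. Since $x\ge0$, we get
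\[
\sum_{e\in E}u_ex_e\le\sum_{e\in F}u_ex_e=\sum_{e\in F}w_e\big(\tr(\rho P_e)-\sigma_e^2\big)\le\max_{M\text{ matching}}\sum_{e\in M}u_e .
\]
Thus no hyperplane separates $x$ from the indicator vectors of the matchings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
We may assume that $W>0$. On an edge outside $M$ the reduced state of $\rho_M$ is maximally mixed. Hence $\tr(\rho_MH)=\nu+(W-\nu)/d^2$. With $t=\nu/W$, Corollary \ref{cor:ME} gives
\[
\frac{\tr(\rho_MH)}{\lambda_1(H)}\ge\frac{1+(d^2-1)t}{d\,(1+(d-1)t)},
\]
and the right-hand side increases with $t$. By Vizing's theorem the edges can be split into $D+1$ matchings, so $t\ge1/(D+1)$. Substituting this value gives the stated ratio. The ratio is at least $1/2$ exactly when $D(d-2)\le d^2$. This holds for $D\le8$ because $d^2-8(d-2)=(d-4)^2$.
\end{proof}

\section{Proofs of Theorems \ref{th:star} and \ref{th:kyfan}}\label{sec:star}
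We begin with the tools taken from \cite{MSS}. A real polynomial $p(y_1,\dots,y_m)$ is \emph{real stable} if it does not vanish when all $y_l$ have positive imaginary part. A point $y\in\mathbb R^m$ is \emph{above the roots} of $p$ if $p(y+r)>0$ for all entrywise nonnegative $r$. At such a point put $\Phi^l_p(y)=\partial_lp(y)/p(y)$. We denote the $l$th coordinate vector by $\mathbf e_l$.

\begin{lemma}[{\cite[Sections 3 and 5]{MSS}}]\label{le:MSS}
If $Z\succ0$ and $B_1,\dots,B_m\succeq0$, then $\det(Z+\sum_ly_lB_l)$ is real stable. If $p$ is real stable, then so is $p-\partial_jp$. Moreover, if $y$ is above the roots of a real stable $p$, then the following hold.
\begin{enumerate}
\item[\textnormal{(i)}] $\Phi_p^l(y+r)\le\Phi_p^l(y)$ for all $l$ and all $r\ge0$.
\item[\textnormal{(ii)}] If $\delta>0$ and $\Phi_p^j(y)\le1-1/\delta$, then $y$ is above the roots of $q=p-\partial_jp$, and $\Phi_q^l(y+\delta\mathbf e_j)\le\Phi_p^l(y)$ for all $l$.
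\end{enumerate}
\end{lemma}

We also use the Schur complement criterion: if $N\succ0$, then
\begin{equation}\label{eq:schur}
N-XX^*\succ0\iff X^*N^{-1}X\prec I .
\end{equation}

In the setting of Theorem \ref{th:star}, expand $\chi_i=\sum_ax_{ia}\otimes h_{ia}$ in an orthonormal basis $(h_{ia})_a$ of $\mathcal H_i$. Then $x_{ia}\in\mathcal H_0$ and $A_i=\sum_ax_{ia}x_{ia}^*$. Introduce real variables $y=((z_i)_i,(s_{ia})_{i,a})$ and set
\[
Z(y)=Z+\sum_iz_iA_i+\sum_{i,a}s_{ia}x_{ia}x_{ia}^*,\qquad p_0(y)=\det Z(y),\qquad p_j=p_{j-1}-\partial_{z_j}p_{j-1}.
\]
By Lemma \ref{le:MSS}, all $p_j$ are real stable. The polynomial $p_0$ is affine in each $s_{ia}$, because $x_{ia}x_{ia}^*$ has rank at most one, and it satisfies $\partial_{z_i}p_0=\sum_a\partial_{s_{ia}}p_0$. Both properties pass to every $p_j$.

We call $y$ \emph{$j$-good} if it is above the roots of each of $p_0,\dots,p_j$. The next lemma shows that these scalar polynomials control the operator. Its proof resembles the Heilmann--Lieb recursion for matching polynomials \cite{HL}.

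\begin{lemma}\label{le:good}
If $y$ is $j$-good, then
\[
N_j(y):=Z(y)-\sum_{i\le j}\chi_i\chi_i^*\succ0\qquad\text{on }\mathcal H_0\otimes\dots\otimes\mathcal H_j .
\]
\end{lemma}

\begin{proof}
We use induction on $j$. Let $y$ be $0$-good, and let $\mathbf 1$ be the all-ones vector. The Hermitian matrix $Z(y+t\mathbf 1)$ is nonsingular for all $t\ge0$ and positive definite for large $t$. Hence it is positive definite for $t=0$.

Now let $j\ge1$ and let $y$ be $j$-good. Then $y$ is $(j-1)$-good, so $N:=N_{j-1}(y)\succ0$. Put $\varphi_a=\Phi^{s_{ja}}_{p_{j-1}}(y)$. The polynomial $p_{j-1}$ is affine in $s_{ja}$ and stays positive when this variable increases, so $\varphi_a\ge0$. Also
\begin{equation}\label{eq:sumphi}
\sum_a\varphi_a=\Phi^{z_j}_{p_{j-1}}(y)=1-\frac{p_j(y)}{p_{j-1}(y)}<1 .
\end{equation}

\emph{Step 1.} Fix $a$ and write $s=s_{ja}$. We show that $y-t\mathbf e_s$ is $(j-1)$-good whenever $t>0$ and $t\varphi_a<1$.

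For $1\le l\le j-1$ we have $p_l=p_{l-1}(1-\Phi^{z_l}_{p_{l-1}})$ near $y$, and both factors are positive at $y$. Take the logarithmic derivative in $s$ and use Lemma \ref{le:MSS}(i). This gives
\[
\Phi^s_{p_l}(y)-\Phi^s_{p_{l-1}}(y)=\frac{-\partial_s\Phi^{z_l}_{p_{l-1}}(y)}{1-\Phi^{z_l}_{p_{l-1}}(y)}\ge0 .
\]
Consequently, for $0\le l\le j-1$ and $r\ge0$,
\[
\Phi^s_{p_l}(y+r)\le\Phi^s_{p_l}(y)\le\varphi_a .
\]
Since $p_l$ is affine in $s$, it follows that
\[
p_l(y+r-t\mathbf e_s)=p_l(y+r)\big(1-t\,\Phi^s_{p_l}(y+r)\big)>0,
\]
as required.

\emph{Step 2.} Let $X_a=x_{ja}\otimes I$, a map from $\mathcal H_1\otimes\dots\otimes\mathcal H_{j-1}$ to $\mathcal H_0\otimes\dots\otimes\mathcal H_{j-1}$. By Step 1 and the induction hypothesis,
\[
N-tX_aX_a^*=N_{j-1}(y-t\mathbf e_s)\succ0\qquad\text{if }t>0\text{ and }t\varphi_a<1 .
\]
By \eqref{eq:schur}, $X_a^*N^{-1}X_a\prec t^{-1}I$ for all such $t$. Hence $X_a^*N^{-1}X_a\preceq\varphi_aI$.

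Put $X=\sum_aX_a\otimes h_{ja}$, so that $N_j(y)=N\otimes I_{\mathcal H_j}-XX^*$. The vectors $h_{ja}$ are orthonormal. Therefore, by \eqref{eq:sumphi},
\[
X^*(N\otimes I_{\mathcal H_j})^{-1}X=\sum_aX_a^*N^{-1}X_a\preceq\Big(\sum_a\varphi_a\Big)I\prec I .
\]
Another application of \eqref{eq:schur} gives $N_j(y)\succ0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:star}]
The point $y^{(0)}=0$ is above the roots of $p_0$, and $\Phi^{z_i}_{p_0}(0)=\tau_i$. Put
\[
\delta_j=\frac1{1-\tau_j},\qquad y^{(j)}=y^{(j-1)}+\delta_j\mathbf e_{z_j},
\]
so that $\tau_j=1-1/\delta_j$. By Lemma \ref{le:MSS}(ii) and induction on $j$, the point $y^{(j)}$ is above the roots of $p_j$, and $\Phi^{z_i}_{p_j}(y^{(j)})\le\tau_i$ for all $i$. Since $y^{(n)}\ge y^{(j)}$ for every $j$, the point $y^{(n)}$ is $n$-good. Lemma \ref{le:good} now gives \eqref{eq:star}.

For \eqref{eq:starnorm}, put $\alpha=\|\sum_iA_i\|$. We may assume that $\alpha>0$. Take $Z=\gamma I$ with $\gamma=\varepsilon+\sqrt{\alpha\varepsilon}$. Since $\tr A_i=\|\chi_i\|^2$, we have $\tau_i\le\varepsilon/\gamma<1$. So the right-hand side of \eqref{eq:star} has norm at most
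\[
\gamma+\frac{\alpha\gamma}{\gamma-\varepsilon}=(\sqrt\alpha+\sqrt\varepsilon)^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kyfan}]
Put $W=\sum_iw_i$ and $w=\max_iw_i$. We may assume that $w>0$. Let $\phi_1,\dots,\phi_k$ be orthonormal eigenvectors of $K$ for its $k$ largest eigenvalues. Let $g_1,\dots,g_k$ be an orthonormal basis of $\mathcal H_0=\mathbb C^k$, and set
\[
\Psi=\sum_{r=1}^kg_r\otimes\phi_r,\qquad\xi_i=(\psi_i^*\otimes I)\Psi\in\mathcal H_0\otimes\mathcal H_i .
\]
Then
\begin{equation}\label{eq:xi}
\sum_{r=1}^k\lambda_r(K)=\sum_iw_i\|\xi_i\|^2,\qquad\langle\Psi,Y\Psi\rangle=\tr Y\quad\text{for every operator $Y$ on }\mathcal H_0 .
\end{equation}

Let $\chi_i=\sqrt{w_i}\,\xi_i/\|\xi_i\|$, with $\chi_i=0$ if $\xi_i=0$. Since $\psi_i$ is a unit vector,
\[
\langle\Psi,\chi_i\chi_i^*\Psi\rangle\ge|\langle\chi_i\otimes\psi_i,\Psi\rangle|^2=|\langle\chi_i,\xi_i\rangle|^2=w_i\|\xi_i\|^2 .
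\]
Apply Theorem \ref{th:star} with $Z=\gamma I$ and $\gamma>w$. Here $\tr A_i\le w_i$ and $\tau_i\le w/\gamma$. Evaluating \eqref{eq:star} at $\Psi$ and using \eqref{eq:xi}, we obtain
\[
\sum_{r=1}^k\lambda_r(K)\le\gamma k+\frac{W}{1-w/\gamma}.
\]
For $\gamma=w+\sqrt{Ww/k}$ the right-hand side equals $(\sqrt W+\sqrt{kw})^2$.
\end{proof}

\section{Results on sharpness}\label{sec:sharp}
The first example shows that \eqref{eq:main} is attained for any prescribed Schmidt coefficients.

\begin{example}\label{ex:star}
Let $\psi=\sum_a\sqrt{p_a}\,h_a\otimes h_a$ be a unit vector in Schmidt form, with $p_1=\sigma^2$ the largest of the $p_a$. Consider the star with centre $0$ and leaves $1,\dots,m$, with unit weights and with $\psi$ on every edge. Let $y_i$ be the tensor product of $\psi$ on $\{0,i\}$ and of $h_1$ on all other leaves. Then $P_iy_i=y_i$, and $P_jy_i=\sigma^2y_j$ for $j\ne i$. Hence $y_1+\dots+y_m$ is an eigenvector of $H$ with eigenvalue
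\[
1+(m-1)\sigma^2=m\sigma^2+(1-\sigma^2).
\]
This is the right-hand side of \eqref{eq:main}. Equality persists for disjoint unions of such stars.
\end{example}

For Theorem \ref{th:sharp} we superpose many trees. In each tree, every site points towards the site that is left free. The amplitudes are the radial test functions familiar from Alon--Boppana bounds for biregular graphs \cite{FL}.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Choose integers $b,s\ge2$ with $b/s=\theta$, and an integer $R\ge1$. By \cite{FLSUW} there is a finite bipartite graph $\Gamma$ of girth at least $4R+4$ with the following degrees. The vertices on one side, called \emph{sites}, have degree $b$. Those on the other side, called \emph{blocks}, have degree $s$. Let $n$ be the number of sites. The number of blocks is then $k=nb/s=\theta n$. Give every site the space $\mathbb C^d$, where $d=n+k$, with an orthonormal basis $(h_v)$ indexed by the vertices of $\Gamma$. Put $q=(b-1)(s-1)$.

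\emph{Step 1: the basis vectors.} For a site $c$, let $T_c$ be the subgraph induced by the vertices at distance at most $2R$ from $c$. By the girth condition, $T_c$ is a tree and some site lies outside it. For a vertex $v$ of $T_c$, assign a label to every site $j\ne v$ as follows:
\begin{itemize}
\item if $j\in T_c$, the label is the block that follows $j$ on the path from $j$ to $v$ in $T_c$;
\item if $j\notin T_c$, the label is $c$.
\end{itemize}
Let $u(c,v)$ be the corresponding product basis vector. It lives on all sites if $v$ is a block, and on all sites but $v$ if $v$ is a site. We need two properties.

First, for a fixed site $i$, the vectors $u(c,i)$ with different $c$ are orthogonal. Indeed, a site outside $T_c$ has label $c$ in $u(c,i)$, and it cannot have this label in $u(c',i)$ for $c'\ne c$.

Second, if a block $\beta\in T_c$ is adjacent to a site $i$, then $i\in T_c$ and
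\begin{equation}\label{eq:pointer}
u(c,i)\otimes h_\beta=u(c,\beta),
\end{equation}
where $h_\beta$ is placed at site $i$. This holds because, for every other site $j\in T_c$, the paths from $j$ to $i$ and to $\beta$ start with the same edge.

\emph{Step 2: the vectors $\psi_i$.} Define
\[
\psi_i=C^{-1/2}\sum_{c:\ \dist(c,i)\le2R}q^{-\dist(c,i)/4}\,u(c,i),\qquad C=1+\frac{Rb}{b-1},
\]
where $c$ runs over sites. For $1\le\ell\le R$, exactly $b(s-1)q^{\ell-1}$ sites are at distance $2\ell$ from $i$, and together they contribute $b/(b-1)$ to $C\|\psi_i\|^2$. The site $c=i$ contributes $1$. By the first property, $\|\psi_i\|=1$.

\emph{Step 3: the eigenvalues.} Define
\[
V:\bigoplus_i\mathbb C^d\to(\mathbb C^d)^{\otimes n},\qquad V\big((v_i)_i\big)=\sum_i\psi_i\otimes v_i,
\]
with $v_i$ placed at site $i$. Then $K=VV^*$, so $K$ and $V^*V$ have the same nonzero eigenvalues. For a block $\beta$, let $f_\beta$ have component $s^{-1/2}h_\beta$ at the $s$ neighbours of $\beta$ and zero elsewhere. These $k$ vectors are orthonormal. By Ky Fan's maximum principle,
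\begin{equation}\label{eq:fan}
\lambda_1(K)+\dots+\lambda_k(K)\ge\sum_\beta\|Vf_\beta\|^2 .
\end{equation}

The vector $Vf_\beta$ is a sum of product basis vectors with nonnegative coefficients. We may therefore bound its squared norm from below by keeping only the sites $c$ with $\beta\in T_c$ and adding their squared contributions. Let $\dist(c,\beta)=2\ell+1$, where $0\le\ell\le R-1$. There are $sq^\ell$ such sites $c$. One neighbour of $\beta$ is at distance $2\ell$ from $c$, and the other $s-1$ are at distance $2\ell+2$. By \eqref{eq:pointer}, the contribution of $c$ to $Vf_\beta$ is
\[
(sC)^{-1/2}\,q^{-\ell/2}\big(1+(s-1)q^{-1/2}\big)\,u(c,\beta).
\]
Hence
\[
\|Vf_\beta\|^2\ge\frac RC\Big(1+\sqrt{\frac{s-1}{b-1}}\Big)^2 .
\]
As $R\to\infty$, the right-hand side tends to $(\sqrt{b-1}+\sqrt{s-1})^2/b$. On the other hand,
\[
(\sqrt n+\sqrt k)^2=k\,\frac{(\sqrt b+\sqrt s)^2}{b}.
\]
In view of \eqref{eq:fan}, it remains to take $b$ and $s$ large with $b/s=\theta$, and then $R$ large.
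\end{proof}

The construction also explains the square roots in Theorem \ref{th:star}. For maximally entangled vectors $\chi_i$ with $\|\chi_i\|^2\le\varepsilon$, Corollary \ref{cor:ME} gives the simpler bound $\sum_i\chi_i\chi_i^*\preceq\varepsilon I+\sum_iA_i$. If this held for all vectors, the proof of Theorem \ref{th:kyfan} would give the bound $n+k$ for unit weights, which contradicts Theorem \ref{th:sharp}.

\section{Conclusion}
We have bounded the largest eigenvalue of a sum of overlapping rank-one projectors in terms of a maximum weight matching and the largest singular values of the unfoldings (Theorem \ref{th:matching}). For the Maximal Entanglement problem this gives the optimal constant in every dimension (Corollary \ref{cor:ME}), and it places the normalized excess fidelities of any state in the matching polytope (Corollary \ref{cor:polytope}). The bound can be computed in polynomial time on graphs. Unlike the weaker bound of \cite{JKKSW}, it does not come with a sum-of-squares proof of constant degree.

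For stars we have obtained an operator inequality that also depends on the singular vectors (Theorem \ref{th:star}). It leads to the asymptotically sharp bound $(\sqrt n+\sqrt k)^2$ for spin alignment operators with one maximally mixed site per term (Theorems \ref{th:kyfan} and \ref{th:sharp}). These results concern the majorization form of spin alignment. They neither prove nor disprove the original entropy conjecture of \cite{LLSSS}, which was recently established for three sites \cite{Mitra} and remains open in general.

\end{document}
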